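\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\calH}{\mathcal H}
\newcommand{\zzb}{{z\bar z}}
\newcommand{\no}{\noindent}

\begin{document}

\title[A variational proof for the $tt^\ast$ equations]{A short variational proof for the $tt^\ast$ equations of Cecotti and Vafa}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}\label{intro}

In their study of supersymmetric field theories, S.~Cecotti and C.~Vafa \cite{CeVa91} were led to the Toda lattice with opposite sign,
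\begin{equation}\label{lattice}
(w_i)_{\zzb}=e^{w_i-w_{i-1}}-e^{w_{i+1}-w_i},
\end{equation}
and they predicted that certain of its solutions are smooth on all of $\C^\ast=\C\setminus\{0\}$. When periodicity and anti-symmetry leave two unknown functions, the equations become
\begin{equation}\label{system}
\begin{cases}
(w_0)_{\zzb}=e^{aw_0}-e^{w_1-w_0}\\
(w_1)_{\zzb}=e^{w_1-w_0}-e^{-bw_1}
\end{cases}
\end{equation}
with $a,b\in\{1,2\}$. The main theorem of M.~A.~Guest and C.-S.~Lin (Theorem 3.1 of \cite{GuLi14}) states that, for any $a,b>0$ and any $\ga_0,\ga_1$ with
\begin{equation}\label{range}
0\le\ga_0\le 2+\ga_1,\quad 0\le\ga_1\le 2/b,
\end{equation}
exactly one solution of (\ref{system}) on $\C^\ast$ satisfies
\begin{equation}\label{boundary}
\begin{cases}
\ w_i(z)=(\ga_i+o(1))\log|z| &\text{as } |z|\to0\\
\ w_i(z)\to0 &\text{as } |z|\to\infty.
\end{cases}
\end{equation}

The purpose of this article is to give a short and self-contained proof of that theorem. We obtain the solution by minimizing one functional of a function of one real variable. The argument is the same for all $a,b>0$ and for all points of the closed triangle
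\begin{equation}\label{triangle}
\ga_0\ge-2/a,\quad \ga_0-\ga_1\le2,\quad \ga_1\le2/b,
\end{equation}
which contains the region (\ref{range}). It uses only weak compactness in Hilbert space, Fatou's Lemma, and the maximum principle for subharmonic functions.

Several proofs are known. The original one constructs lower bounds from three auxiliary scalar equations, runs a monotone iteration in two stages, reaches the edges of (\ref{range}) by a further limit, and derives uniqueness from Pohozaev identities. Guest, Its and Lin \cite{GIL1} extended this scheme to the triangle (\ref{triangle}), and in \cite{GIL2} they recovered some of the solutions from a Riemann-Hilbert problem. Mochizuki \cite{Mo13} treated the lattice (\ref{lattice}) of any period by means of the Kobayashi-Hitchin correspondence for wild harmonic bundles; see also \cite{LiMo25} for general noncompact surfaces. The proof closest to the present one is in section 10 of \cite{GIL23}, again for any period. There a functional is minimized on a disc of radius $R$, and comparison arguments and integral identities are used to prove uniqueness and to pass to the limit $R\to\infty$. We shall need no approximating problems and no sub- or supersolutions.

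Two observations make this possible. In the variable $t=\log|z|$, let $v(t)$ be the difference between a radial function $w$ and its prescribed leading term.

First, if $v'$ is square-integrable then $v=O(\sqrt{|t|})$, which is $o(|t|)$. Thus the boundary condition at $z=0$ holds for every function of finite energy, and it cannot be lost in taking a limit.

Second, finite energy still allows $v$ to grow like $\log|t|$. This is just the freedom needed on the edges of the triangle, where $v$ is unbounded. A single explicit test function shows that the functional is finite somewhere, and this is the only place where (\ref{triangle}) is used.

The individual tools are not new. Minimizing a convex functional after subtracting a singular background goes back to Taubes' work on vortices \cite{Ta80}; see \cite{LiYa12} for systems. The convex structure of (\ref{lattice}) was exploited on compact manifolds by Miyatake \cite{Mi20}. Our uniqueness proof is an elementary case of the standard argument that the distance between two harmonic metrics is subharmonic (\cite{Si88}, \cite{Do92}). The test function is modelled on the Poincar\'e metric at a cusp, as are the model metrics of \cite{Si90}. What we have not found in the literature is the use of the two observations above to solve the problem in one step on the whole line, with the edges included.

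Section \ref{potential} writes the system in gradient form, and section \ref{solutions} proves the theorem. In section \ref{others} we note that the same proof applies to any number of unknown functions, and we locate the field-theoretic solutions in this picture.

\section{The potential of the $tt^\ast$-Toda lattice}\label{potential}

We fix $a,b>0$, write $w=(w_0,w_1)$ and $\ga=(\ga_0,\ga_1)$, and put
\begin{gather*}
\al_0=(a,0),\quad \al_1=(-1,1),\quad \al_2=(0,-b),\\
c_0=1/a,\quad c_1=1,\quad c_2=1/b.
\end{gather*}
These data have the following properties:
\begin{equation}\label{balance}
\text{the $\al_j$ span $\R^2$},\qquad c_j>0,\qquad \textstyle\sum_j c_j\al_j=0.
\end{equation}
In terms of the convex function
\[
W(x)=\textstyle\sum_j c_j\,(e^{\al_j\cdot x}-1),\qquad x\in\R^2,
\]
the system (\ref{system}) is
\begin{equation}\label{gradient}
w_{\zzb}=\nabla W(w),
\end{equation}
and the triangle (\ref{triangle}) is
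\begin{equation}\label{polytope}
\al_j\cdot\ga\ge-2\quad\text{for all } j.
\end{equation}

\begin{lemma}\label{growth}
There exists $\kappa>0$ such that $W(x)\ge\kappa|x|^2$ for all $x$.
\end{lemma}

\begin{proof}
Let $s_j=\al_j\cdot x$. By (\ref{balance}) we have $\sum c_js_j=0$, so
\[
W(x)=\textstyle\sum_j c_j\,(e^{s_j}-1-s_j),
\]
a sum of nonnegative terms. If $x\ne0$, the $s_j$ are not all zero, so one of them is positive. By homogeneity and compactness of the unit sphere, $\max_j s_j\ge\delta|x|$ for some constant $\delta>0$. Since $e^s-1-s\ge\frac12s^2$ for $s\ge0$, we may take $\kappa=\frac12\delta^2\min_jc_j$.
\end{proof}

\section{The distinguished solutions as minimizers}\label{solutions}

By a solution we mean a $C^2$ solution on $\C^\ast$, not assumed to be radial. We write $\De=4\,\partial_z\partial_{\bar z}$.

\begin{theorem}\label{mainresult}
Let $a,b>0$, and let $(\ga_0,\ga_1)$ satisfy (\ref{triangle}). Then exactly one solution of (\ref{system}) satisfies the boundary conditions (\ref{boundary}). It is smooth and depends only on $|z|$.
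\end{theorem}

\begin{remark}
{\bf (i)} Since (\ref{range}) implies (\ref{triangle}), this contains Theorem 3.1 of \cite{GuLi14}. The statement for the whole triangle is due to Guest, Its and Lin (Theorem A of \cite{GIL1}).

\no{\bf (ii)} It is also remarked in \cite{GuLi14} that the upper bounds on $\ga_0,\ga_1$ are sharp, and that the error term at $0$ is bounded when these bounds are strict. We prove both facts after the theorem (Proposition \ref{complements}).
\end{remark}

We begin with uniqueness, which needs no condition on $\ga$.

\begin{proposition}\label{unique}
For any $\ga\in\R^2$, at most one solution of (\ref{system}) satisfies (\ref{boundary}).
\end{proposition}

\begin{proof}
Let $w,\tilde w$ be two such solutions, and put $d=w-\tilde w$ and $f=\sqrt{1+|d|^2}$. As $W$ is convex,
\[
d\cdot\De d=4\,(w-\tilde w)\cdot(\nabla W(w)-\nabla W(\tilde w))\ge0.
\]
Differentiating $f^2=1+|d|^2$ once gives $|\nabla f|\le|\nabla d|$, and differentiating twice gives
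\[
f\De f=d\cdot\De d+|\nabla d|^2-|\nabla f|^2\ge0.
\]
So $f$ is subharmonic. By (\ref{boundary}), for any $\eps,R>0$ the subharmonic function $f+\eps\log(|z|/R)$ tends to $-\infty$ as $z\to0$. By the maximum principle it is at most $\max_{|z|=R}f$ on $0<|z|\le R$. Letting $\eps\to0$ and then $R\to\infty$, we obtain $f\le1$, that is, $d=0$.
\end{proof}

For existence we put $w(z)=u(t)$ with $t=\log|z|$. Then (\ref{gradient}) becomes
\begin{equation}\label{ode}
u''=4e^{2t}\,\nabla W(u),\qquad t\in\R.
\end{equation}
We look for $u$ in the form
\[
u(t)=t_-\ga+v(t),\qquad t_-=\min(t,0),
\]
where $v$ belongs to the space $\calH$ of locally absolutely continuous maps $\R\to\R^2$ such that
\[
\|v\|^2=\int_{-\infty}^\infty|v'|^2\,dt+\int_0^\infty|v|^2\,dt<\infty.
\]
This is a Hilbert space, as $v\mapsto(v'|_{t<0},\,v|_{t>0})$ identifies it with $L^2(-\infty,0)\oplus H^1(0,\infty)$.

\begin{lemma}\label{space}
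If $v\in\calH$, then $v(t)\to0$ as $t\to+\infty$, and
\[
|v(0)|\le\|v\|,\qquad |v(t)-v(0)|\le\sqrt{|t|}\,\|v\|.
\]
In particular, $w(z)=t_-\ga+v(t)$ satisfies (\ref{boundary}) for every $v\in\calH$.
\end{lemma}

\begin{proof}
Both $|v|^2$ and its derivative $2v\cdot v'$ are integrable on $(0,\infty)$. Hence $|v|^2\to0$ as $t\to+\infty$, and $|v(0)|^2=-\int_0^\infty2v\cdot v'\le\|v\|^2$. The remaining estimate is the Cauchy-Schwarz inequality for $\int_0^tv'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult}]
By Proposition \ref{unique} and Lemma \ref{space}, it suffices to find $v\in\calH$ such that $u=t_-\ga+v$ is a smooth solution of (\ref{ode}). We shall minimize
\[
J(v)=\ga\cdot v(0)+\int_{-\infty}^\infty\left(\tfrac12|v'|^2+4e^{2t}\,W(t_-\ga+v)\right)dt.
\]
Since $W\ge0$, this is a well defined map $\calH\to\R\cup\{+\infty\}$.

\smallskip
\no{\em Step 1: $J$ is finite somewhere.}

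Take $v(t)=\ga\log(1-t_-)$. For $t\ge0$ both $v$ and the integrand vanish. For $t<0$ we have $|v'|=|\ga|/(1-t)$ and
\[
t\ga+v=s\ga,\qquad\text{where }\ s=t+\log(1-t)\le0.
\]
By (\ref{polytope}) we have $\al_j\cdot s\ga\le-2s$ for all $j$, so
\[
e^{2t}\,W(s\ga)\le e^{2t-2s}\,{\textstyle\sum_jc_j}=\frac{\sum_jc_j}{(1-t)^2}.
\]
Thus $v\in\calH$ and $J(v)\le\frac12|\ga|^2+4\sum_jc_j<\infty$.

\smallskip
\no{\em Step 2: $J$ attains its minimum.}

Using Lemma \ref{growth} for $t>0$, the inequality $W\ge0$ for $t<0$, and $|v(0)|\le\|v\|$, we obtain
\[
J(v)\ge\min(\tfrac12,4\kappa)\,\|v\|^2-|\ga|\,\|v\|.
\]
Together with Step 1, this shows that $\inf J$ is finite and that a minimizing sequence $v_n$ is bounded in $\calH$. Passing to a subsequence, we may assume that $v_n$ converges weakly to some $v\in\calH$. Evaluation at any point is a bounded linear map by Lemma \ref{space}, so $v_n\to v$ pointwise. Hence the first term of $J$ converges. The second term is weakly lower semicontinuous, and Fatou's Lemma applies to the third. Therefore $J(v)\le\liminf J(v_n)=\inf J$.

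\smallskip
\no{\em Step 3: The minimizer gives a solution.}

Let $u=t_-\ga+v$, and let $\phi:\R\to\R^2$ be smooth with compact support. As $u$ is bounded on the support of $\phi$, we may differentiate $J(v+\eps\phi)$ at $\eps=0$. Since $\ga\cdot\phi(0)=\int_{-\infty}^0\ga\cdot\phi'\,dt$, the result is
\begin{align*}
0&=\ga\cdot\phi(0)+\int_{-\infty}^\infty\left(v'\cdot\phi'+4e^{2t}\,\nabla W(u)\cdot\phi\right)dt\\
&=\int_{-\infty}^\infty\left(u'\cdot\phi'+4e^{2t}\,\nabla W(u)\cdot\phi\right)dt.
\end{align*}
Thus (\ref{ode}) holds on $\R$ in the sense of distributions. Its right hand side is continuous, so $u$ is $C^2$, and then smooth by (\ref{ode}).
\end{proof}

It remains to justify the two supplementary statements. They were not used above.

\begin{proposition}\label{complements}
Let $\ga\in\R^2$, and let $w$ be a solution of (\ref{system}), (\ref{boundary}).

(1) We have $\al_j\cdot\ga\ge-2$ for all $j$.

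(2) If all these inequalities are strict, then $w(z)-\ga\log|z|$ has a finite limit as $z\to0$.
\end{proposition}

\begin{proof}
(1) Rotations of $z$ preserve (\ref{system}) and (\ref{boundary}), so $w(z)=u(t)$ is radial by Proposition \ref{unique}. As $t\to-\infty$, equation (\ref{ode}) gives
\[
\ga\cdot u''=4\,{\textstyle\sum_j}\,c_j\,(\al_j\cdot\ga)\,e^{(2+\al_j\cdot\ga+o(1))t}.
\]
The terms with $\al_j\cdot\ga\ge0$ tend to $0$, and the others are negative. If some $\al_j\cdot\ga<-2$, the corresponding term tends to $-\infty$, hence so does $\ga\cdot u''$. This is incompatible with $u=O(|t|)$.

(2) By uniqueness, $w$ is the solution constructed above, so $u=t_-\ga+v$ with $v\in\calH$. For $t<0$ we have
\[
v''=4\,{\textstyle\sum_j}\,c_j\,e^{(2+\al_j\cdot\ga)t+\al_j\cdot v}\,\al_j.
\]
Since $v=O(\sqrt{|t|})$, this is $O(e^{\mu t})$ as $t\to-\infty$, for some $\mu>0$. Hence $v'$ has a limit at $-\infty$, which is $0$ because $v'\in L^2$. It follows that $v'=O(e^{\mu t})$, so $v$ has a finite limit.
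\end{proof}

\begin{remark}
{\bf (i)} If $\al_j\cdot\ga=-2$ for some $j$, the integrand of $J$ contains the term $4c_je^{\al_j\cdot v}$ for $t<0$, so $J(v)=\infty$ for every bounded $v$. This is why the norm of $\calH$ involves only $v'$ on the negative half-line.

\no{\bf (ii)} The proof does not compute the limit in Proposition \ref{complements} (2) or the Stokes data, for which see \cite{GIL1}, \cite{GIL23}. Moreover, as the existence argument is radial, it does not cover the variant with several singular points mentioned in Remark 3.9 (ii) of \cite{GuLi14}.
\end{remark}

\section{Relation with other lattices and field-theoretic solutions}\label{others}

\no{\em (i) Any number of unknown functions.}

The proofs in sections \ref{potential} and \ref{solutions} use nothing about the $\al_j$ and $c_j$ except (\ref{balance}). The dimension plays no role, and neither do the signs of the off-diagonal derivatives of $\nabla W$, on which the monotone iteration depends. With $\R^2$ replaced by a Euclidean space $E$, the same proofs therefore give:

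\begin{theorem}\label{general}
Let $\al_0,\dots,\al_N$ span $E$, and let $c_0,\dots,c_N$ be positive numbers with $\sum c_j\al_j=0$. For $\ga\in E$, the equation
\[
w_{\zzb}=\textstyle\sum_jc_j\,e^{\al_j\cdot w}\,\al_j,\qquad w:\C^\ast\to E,
\]
has a solution with $w/\log|z|\to\ga$ at $0$ and $w\to0$ at $\infty$ if and only if $\al_j\cdot\ga\ge-2$ for all $j$. This solution is unique, smooth and radial.
\end{theorem}

For $E=\R$ this includes the sinh-Gordon and Tzitzeica equations. For the periodic lattice it yields the following known result (\cite{Mo13}, \cite{GIL23}), in which indices are taken modulo $n+1$.

\begin{corollary}\label{periodic}
Let $n\ge1$, and suppose that $\sum_{i=0}^n\ga_i=0$ and $\ga_{i-1}-\ga_i\le2$ for all $i$. Then (\ref{lattice}) has exactly one solution which satisfies $\sum_{i=0}^n w_i=0$ and (\ref{boundary}). If, for some $l$, we have $\ga_i+\ga_{l-1-i}=0$ for all $i$, then $w_i+w_{l-1-i}=0$ for all $i$.
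\end{corollary}

\begin{proof}
Apply Theorem \ref{general} with $E=\{x\in\R^{n+1}\mid\sum x_i=0\}$, $\al_i=e_i-e_{i-1}$ and $c_i=1$, where $e_0,\dots,e_n$ is the standard basis. The substitution $w_i\mapsto-w_{l-1-i}$ preserves (\ref{lattice}), so the last statement follows from uniqueness.
\end{proof}

\no{\em (ii) Field-theoretic examples.}

All the quantum cohomology examples in Table 3 of \cite{GuLi14} have $\ga_1=2/b$. They lie on an edge of the triangle, so the applications require the boundary case of the theorem. For instance, $\C P^3$ corresponds to $a=b=2$ and the vertex $\ga=(3,1)$. The weighted projective space $\mathbb P(2,3)$, with $(a,b)=(1,2)$ and $\ga=(-\frac13,1)$, lies outside (\ref{range}); it was left open in \cite{GuLi14} and is covered by \cite{GIL1}. In each of these examples the solution is the one obtained by minimizing $J$.

\end{document}
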